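\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\sqq}{\mathbf v}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda^\imath}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tk}{\widetilde k}
\newcommand{\ff}{{}'\mathbf f}
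\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\iH}{\mathcal{SD}\widetilde{\mathcal H}(\Lambda^\imath)}
\newcommand{\rH}{\mathcal{SDH}_{\rm red}(\Lambda^\imath)}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Hall algebras and $\imath$quantum groups]{A short proof of the Hall algebra realization of $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Wang proved that the twisted semi-derived Ringel--Hall algebra of a Dynkin $\imath$quiver is isomorphic to a universal quasi-split $\imath$quantum group. We give a short proof which takes as input only Ringel's theorem and basic facts on quantum groups. The Hall basis is read off from the homology of a square-zero operator, and the two algebras are identified by showing that they obey the same recursion. No Gorenstein homological algebra, no known presentation of the $\imath$quantum group and no rank two Hall computation is needed. The reduced and generic versions are included, and the same argument gives the embedding for all acyclic $\imath$quivers.
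\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Hall algebras and quantum groups}
The twisted Hall algebra of a Dynkin quiver is one half of a quantum group, by a theorem of Ringel \cite{Ri90b} which Green \cite{Gr95} extended to acyclic quivers. Bridgeland \cite{Br13} obtained the whole quantum group from $2$-periodic complexes by inverting the acyclic ones. His construction was developed into the semi-derived Hall algebras of Gorsky \cite{Go} and of Lu and Peng \cite{LP21}.

\subsubsection{$\imath$Quantum groups}
An $\imath$quantum group $\Ui=\Ui_\vs$ is the coideal subalgebra in a quantum symmetric pair of Letzter \cite{Le99}; see also \cite{Ko14}. Lu and Wang \cite{LW22} introduced a parameter-free version $\tUi$ in the quasi-split case. They attached a finite-dimensional algebra $\La$ to each acyclic quiver $Q$ with an involution $\tau$, and realized $\tUi$ for Dynkin $Q$ as the $\imath$Hall algebra $\iH$.

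Their proof has two stages. The first produces a basis of $\iH$. It passes through Gorenstein projective modules, a comparison with Gorsky's algebra, and a description of the singularity category of $\La$ as an orbit category. The second stage starts from Letzter's presentation and monomial basis of $\Ui$, and checks the relations in Hall algebras of rank two. The extension to Kac--Moody type in \cite{LW23} also checks a presentation, by means of $\imath$divided powers and new $v$-binomial identities.

\subsection{Goal}
The purpose of this paper is to replace both stages by short direct arguments. Let $\I$ be the vertex set of $Q$, let $\I_\tau$ be a set of representatives of the $\tau$-orbits, and let $\sqq=\sqrt q$, where $q$ is the order of the ground field. Put
\begin{equation}\label{eq:const}
a_i=\begin{cases}-1/(q-1),& i\in\I_\tau,\\ \sqq/(q-1),& i\notin\I_\tau,\end{cases}
\qquad\qquad
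t_i=\begin{cases}-q^{-1},&\tau i=i,\\ 1,&\tau i\ne i.\end{cases}
\end{equation}
The other notation in the following statements is defined in Sections \ref{sec:mod}--\ref{sec:iQG}.

\begin{alphathm}\label{thm:A}
Let $(Q,\tau)$ be an acyclic $\imath$quiver. There is an injective $\Q(\sqq)$-algebra homomorphism
\[
\widetilde\psi:\tUi_{|v=\sqq}\longrightarrow\iH,\qquad B_i\mapsto a_i[S_i],\quad \tk_i\mapsto t_i[\K_i].
\]
It induces an injective homomorphism $\psi:\Ui_{|v=\sqq}\to\rH$ with $B_i\mapsto a_i[S_i]$ and $k_j\mapsto\vs_j^{-1}[\K_j]$ for $j\notin\I_\tau$. If $Q$ is Dynkin, then $\widetilde\psi$ and $\psi$ are isomorphisms.
\end{alphathm}

\begin{alphathm}\label{thm:B}
Let $Q$ be Dynkin. The structure constants of $\iH$ in its Hall basis are the values at $\sqq$ of elements of $\Z[v,v^{-1}]$ independent of $q$. The resulting generic $\imath$Hall algebra over $\Q(v)$ and its reduced version are isomorphic to $\tUi$ and $\Ui$, by the formulas of Theorem~\ref{thm:A} with $v$ in place of $\sqq$.
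\end{alphathm}

The Dynkin case of Theorem~\ref{thm:A} is the main result of \cite{LW22} (Theorem G there), and Theorem~\ref{thm:B} is its generic form (Theorem I there). The acyclic case was conjectured in \cite{LW22} and proved in \cite{LW23}. Thus only the proofs are new.

\subsection{An overview of the proof}
A $\La$-module is a representation $M$ of $Q$ with a square-zero operator $\ve$. We show that its class in $\iH$ remembers exactly two things: the homology of $\ve$ and the rank of $\ve$ at each vertex. This gives the Hall basis.

Next, given elements $b_i,h_i$ of any algebra, we define a linear map $W$ from the free algebra on letters $\theta_i$ by
\[
W(1)=1,\qquad W(y\theta_i)=W(y)\,b_i+\frac{W(\partial_{\tau i}y)\,h_{\tau i}}{v-v^{-1}},
\]
where $\partial_j$ is the usual skew derivation. In $\iH$ the solution of this recursion is the map of Ringel's theorem. In $\tUi$ the solution is given by a closed formula. In both cases one sees at once that $W$ kills the quantum Serre elements and maps a monomial basis of $\U^-$ to a set which is independent over the torus. These two properties determine the algebra generated by the $b_i$ and $h_i^{\pm1}$. The inhomogeneous Serre relations never have to be written down.

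\subsection{Relation to earlier work}
Describing a periodic complex by its homology and its image goes back to \cite{Br13,LP21}; for $1$-periodic complexes see \cite{LRW}. The count of extensions which proves \eqref{eq:left} is the one used in \cite{LP21} and \cite[Appendix A]{LW22}. We combine it with Lemma~\ref{lem:roof} and vector space duality, and this takes the place of the Gorenstein theory. For $\tau=\mathrm{Id}$, product formulas like Proposition~\ref{prop:mult} are known from the work of Lu and Wang; see also \cite{CLR}.

The idea that an $\imath$quantum group is a half quantum group deformed by skew derivations, with the rewritten Serre relations as defining relations, is due to Kolb and Yakimov \cite{KY20,KY21}. Formula \eqref{eq:closed} is a free-algebra form of the embedding of an iHopf algebra into a Drinfeld double, due to Chen, Lu, Pan, Ruan and Wang \cite{CLPRW}, who also point out its affinity with $\imath$Hall algebras. These constructions concern the quantum group side. We need only one identity from this circle of ideas, and we prove it by induction, without constructing a deformed product or a Hopf pairing.

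No result of the papers mentioned in this subsection is used in the proofs. The results that we quote are listed as (Q1)--(Q3) in \S\ref{subsec:QG} and, for Theorem~\ref{thm:B} only, as (Q4) in \S\ref{subsec:generic}.

\subsection{Organization}
Section~\ref{sec:mod} contains three lemmas on $\La$-modules. Section~\ref{sec:Hall} gives the Hall basis and a multiplication formula. Section~\ref{sec:iQG}, which is independent of these two, solves the recursion in $\tUi$. The theorems are proved in Section~\ref{sec:proof}.

\subsection{Notations}
Throughout, $\Bbbk=\mathbb F_q$, modules are finite-dimensional, and $(Q,\tau)$ is an \emph{acyclic $\imath$quiver}: a finite quiver without oriented cycles, together with an automorphism $\tau$ such that $\tau^2=\mathrm{Id}$. We write

$\triangleright$ $S_i$ for the simple module at $i\in\I$, and $\alpha_i=\dimv S_i\in\Z\I$;

$\triangleright$ $\langle\cdot,\cdot\rangle$ for the Euler form of $Q$, in which a module stands for its dimension vector;

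$\triangleright$ $(\cdot,\cdot)$ for the symmetrized Euler form, and $c_{ij}=(\alpha_i,\alpha_j)$;

$\triangleright$ $\Hom_Q,\Ext_Q$ for the functors over $\Bbbk Q$, and $\Hom,\Ext$ for those over $\La$;

$\triangleright$ $L_\xi$ for the middle term of an extension $\xi$;

$\triangleright$ $\Av$ for the average over a finite set.

\noindent Both forms are $\tau$-invariant. An arrow $i\to\tau i$ and its image under $\tau$ would form a cycle, so $\langle\alpha_{\tau i},\alpha_i\rangle=\delta_{i,\tau i}$.

\section{Modules over the $\imath$quiver algebra}\label{sec:mod}

In this section we treat $\La$-modules as complexes and collect the three facts about them that we need.

\subsection{Homology and rank}
Let $R_2$ be the path algebra of an oriented $2$-cycle, with idempotents $1_0,1_1$ and arrows $x_0,x_1$, modulo paths of length two. The \emph{$\imath$quiver algebra} $\La$ is the subalgebra of $\Bbbk Q\otimes R_2$ fixed by the involution which acts by $\tau$ on $\Bbbk Q$ and exchanges the indices $0,1$. Identifying $a\in\Bbbk Q$ with $a\otimes1_0+\tau(a)\otimes1_1$ and putting $\ve=1\otimes(x_0+x_1)$, we have
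\[
\La=\Bbbk Q\oplus\Bbbk Q\,\ve,\qquad \ve^2=0,\qquad \ve a=\tau(a)\ve .
\]
Let $X^\tau$ be the twist of a $\Bbbk Q$-module $X$ by $\tau$. A $\La$-module is then a $\Bbbk Q$-module $M$ with a homomorphism $\ve:M\to M^\tau$ of square zero. We regard $\Bbbk Q$-modules as $\La$-modules with $\ve=0$. Both $Z(M)=\ker\ve$ and $\ve M$ are $\Bbbk Q$-submodules of $M$. Define
\[
H(M)=Z(M)/\ve M,\qquad \rho(M)=\dimv\big(M/Z(M)\big)\in\N\I,
\]
and call $M$ \emph{exact} if $H(M)=0$. Note that $\dimv M=\dimv H(M)+\rho(M)+\tau\rho(M)$.

\begin{lemma}\label{lem:add}
If $0\to K\to M'\to M\to0$ is a short exact sequence and $K$ is exact, then $H(M')\cong H(M)$ and $\rho(M')=\rho(K)+\rho(M)$.
\end{lemma}

\begin{proof}
The first claim follows from the long exact homology sequence. For the second, lift $m\in Z(M)$ to $m'\in M'$. Then $\ve m'\in Z(K)=\ve K$, so $m'$ can be corrected to lie in $Z(M')$. Hence $0\to Z(K)\to Z(M')\to Z(M)\to0$ is exact.
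\end{proof}

\subsection{Modules of finite projective dimension}
For a $\Bbbk Q$-module $X$, let $C(X)=X\oplus X^\tau$ with $\ve(x,y)=(0,x)$. This module is exact and $\rho(C(X))=\dimv X$. Put $\K_i=C(S_i)$ (the generalized simple module of \cite{LW22}), and $\K_\alpha=\bigoplus_i\K_i^{\oplus n_i}$ for $\alpha=\sum n_i\alpha_i\in\N\I$.

\begin{lemma}\label{lem:exact}
A $\La$-module $K$ has finite projective dimension if and only if it is exact. In that case $K$ has a filtration in which the factors are the $\K_i$, with multiplicities given by $\rho(K)$. Moreover, for every $N$,
\[
\Ext^2(N,K)=0,\qquad \dim\Hom(N,K)-\dim\Ext^1(N,K)=\langle N,\tau\rho(K)\rangle .
\]
\end{lemma}

\begin{proof}
Since $\La\cong C(\Bbbk Q)$, projective modules are exact. By the long exact homology sequence, so are modules of finite projective dimension.

Conversely, let $K$ be exact. Let $\ell(i)$ be the maximal length of a path starting at $i$. This function is $\tau$-invariant and strictly decreases along arrows. So the parts of $K$ at the vertices with $\ell(i)\le n$, for $n\ge0$, form a chain of submodules. Its factors are exact and are killed by the arrows of $Q$, hence are direct sums of modules $\K_i$. Lemma~\ref{lem:add} gives the multiplicities.

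There are natural isomorphisms $\Hom_Q(X,N)\cong\Hom(C(X),N)$ and $\Hom_Q(N,X^\tau)\cong\Hom(N,C(X))$. They send $g$ to $(x,y)\mapsto g(x)+\ve g(y)$ and to $m\mapsto(g(\ve m),g(m))$, respectively. As $C$ and restriction are exact functors, these adjunctions extend to all $\Ext$ groups:
\[
\Ext^n(\K_i,N)\cong\Ext^n_Q(S_i,N),\qquad \Ext^n(N,\K_i)\cong\Ext^n_Q(N,S_{\tau i}).
\]
Since $\Bbbk Q$ is hereditary, the remaining assertions hold for $\K_i$. They follow for $K$ from the filtration.
\end{proof}

\subsection{A common cover of a module and its homology}

\begin{lemma}\label{lem:roof}
For every $\La$-module $M$ there are a $\La$-module $G$ and surjections $G\to M$ and $G\to H(M)$ whose kernels are exact.
\end{lemma}

\begin{proof}
Choose a surjection $p:P\to Z(M)$ from a projective $\Bbbk Q$-module. The submodule $P'=p^{-1}(\ve M)$ is projective too, so there is a $\Bbbk Q$-homomorphism $s:(P')^\tau\to M$ with $\ve s=p|_{P'}$. Let $G=(P')^\tau\oplus P$ with $\ve(x,y)=(0,x)$, so that $H(G)=P/P'$. The maps
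\[
(x,y)\mapsto s(x)+p(y)\in M,\qquad (x,y)\mapsto p(y)+\ve M\in H(M)
\]
are $\La$-linear and induce isomorphisms on homology. The second is clearly onto. The first is onto because its image contains $Z(M)$ and is mapped by $\ve$ onto $\ve M$. The kernels are exact by the long exact homology sequence.
\end{proof}

\section{Hall algebras for $\imath$quivers}\label{sec:Hall}

In this section we determine a basis of $\iH$ and compute products of $\Bbbk Q$-modules in it.

\subsection{Definitions}
The twisted Hall algebra $\cH$ of $\La$ is the associative $\Q(\sqq)$-algebra whose basis is the set of isomorphism classes of $\La$-modules, with
\begin{equation}\label{eq:Hall}
[M]*[N]=\sqq^{\langle M,N\rangle}\,\frac{|\Ext^1(M,N)|}{|\Hom(M,N)|}\Av_{\xi\in\Ext^1(M,N)}[L_\xi].
\end{equation}
It is graded by dimension vectors. Let $I$ be the two-sided ideal generated by the elements $[M']-[K\oplus M]$, for all short exact sequences $0\to K\to M'\to M\to0$ with $K$ of finite projective dimension. The \emph{$\imath$Hall algebra} $\iH$ is obtained from $\cH/I$ by inverting all $[K]$ with $K$ of finite projective dimension. In \cite{LW22} the factor $\sqq^{\langle M,N\rangle}$ is inserted after localizing. This gives the same algebra, since $I$ and the $[K]$ are homogeneous.

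Fix nonzero scalars $\vs_i=\vs_{\tau i}$. The \emph{reduced $\imath$Hall algebra} $\rH$ is the quotient of $\iH$ by the relations $[\K_i]=-q\vs_i$ for $\tau i=i$, and $[\K_i]*[\K_{\tau i}]=\vs_i^2$ for $\tau i\neq i$.

The twisted Ringel--Hall algebra $\tH(Q)$ is defined by \eqref{eq:Hall} with $\Bbbk Q$ in place of $\La$. We denote its basis by $u_X$ and put $u_i=u_{S_i}$. Since $|\Hom_Q(X,Y)|/|\Ext^1_Q(X,Y)|=q^{\langle X,Y\rangle}$, its product is
\begin{equation}\label{eq:RH}
u_Xu_Y=\sqq^{-\langle X,Y\rangle}\Av_{\xi\in\Ext_Q^1(X,Y)}u_{L_\xi}.
\end{equation}
Let $\iota:\tH(Q)\to\iH$ be the linear map $u_X\mapsto[X]$. We shall often use that a linear surjection of finite vector spaces preserves averages, its fibers being of equal size.

\subsection{A Hall basis}
Let $J\subset\cH$ be the linear span of the elements $[M]-[H(M)\oplus\K_{\rho(M)}]$. Two modules have the same class in $\cH/J$ exactly when they have the same $H$ and $\rho$. The classes $[X\oplus\K_\alpha]$, with $X$ a $\Bbbk Q$-module and $\alpha\in\N\I$, form a basis of $\cH/J$.

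\begin{lemma}\label{lem:ideal}
The subspace $J$ is a two-sided ideal. In $\cH/J$ we have
\begin{equation}\label{eq:K}
[N]*[\K_\alpha]=\sqq^{\langle N,\alpha-\tau\alpha\rangle}[N\oplus\K_\alpha],\qquad
[\K_\alpha]*[N]=\sqq^{\langle\tau\alpha-\alpha,N\rangle}[N\oplus\K_\alpha].
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_\alpha$ be the linear operator $[M]\mapsto[M\oplus\K_\alpha]$ on $\cH/J$. It is injective, and $\sigma_\alpha\sigma_\beta=\sigma_{\alpha+\beta}$. Given $0\to K\to M'\to M\to0$ with $K$ exact and $\rho(K)=\alpha$, we claim that
\begin{equation}\label{eq:left}
[N]*[M']=\sqq^{\langle N,\alpha-\tau\alpha\rangle}\sigma_\alpha\big([N]*[M]\big)\quad\text{in }\cH/J,
\end{equation}
both products being formed in $\cH$. By Lemma~\ref{lem:exact} and the long exact sequence for $\Hom(N,-)$, the map $\Ext^1(N,M')\to\Ext^1(N,M)$ is onto, and the ratio $|\Ext^1|/|\Hom|$ for $(N,M')$ is $q^{-\langle N,\tau\alpha\rangle}$ times that for $(N,M)$. If $\xi'$ maps to $\xi$, then $L_\xi=L_{\xi'}/K$, so $[L_{\xi'}]=\sigma_\alpha[L_\xi]$ by Lemma~\ref{lem:add}. As $\dimv K=\alpha+\tau\alpha$, the claim follows from \eqref{eq:Hall}.

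Now apply \eqref{eq:left} to the two surjections of Lemma~\ref{lem:roof}. By Lemma~\ref{lem:add} their kernels have ranks $\beta$ and $\beta+\rho(M)$ for some $\beta$. Cancelling $\sigma_\beta$, we get
\[
[N]*[M]=\sqq^{\langle N,\rho(M)-\tau\rho(M)\rangle}\sigma_{\rho(M)}\big([N]*[H(M)]\big)\quad\text{in }\cH/J .
\]
The right side depends on $M$ only through $H(M)$ and $\rho(M)$, so $J$ is a left ideal. The case $M=\K_\alpha$ is the first formula in \eqref{eq:K}.

The duality $D=\Hom_\Bbbk(-,\Bbbk)$ gives an anti-isomorphism from $\cH$ to the corresponding algebra for $(Q^{\rm op},\tau)$. Since $H(DM)\cong DH(M)$ and $\rho(DM)=\tau\rho(M)$, it matches the two subspaces $J$. Hence $J$ is also a right ideal, and the second formula follows from the first.
\end{proof}

By $\tau$-invariance $\langle\beta+\tau\beta,\alpha-\tau\alpha\rangle=0$. So \eqref{eq:K} gives, in $\cH/J$,
\begin{equation}\label{eq:torus}
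[\K_\beta]*[\K_\alpha]=[\K_{\alpha+\beta}],\qquad [\K_\alpha]*[N]=\sqq^{(\tau\alpha-\alpha,N)}[N]*[\K_\alpha].
\end{equation}
Once the $[\K_i]$ are inverted, the first formula defines $[\K_\alpha]$ for all $\alpha\in\Z\I$.

\begin{theorem}[Hall basis]\label{thm:basis}
The algebra $\iH$ is the localization of $\cH/J$ at the elements $[\K_\alpha]$. It has a basis consisting of the products $[X]*[\K_\alpha]$, where $[X]$ runs over the isomorphism classes of $\Bbbk Q$-modules and $\alpha\in\Z\I$.
\end{theorem}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:torus}, the $[\K_\alpha]$ form a multiplicative set of non-zero-divisors in $\cH/J$, and they commute with homogeneous elements up to nonzero scalars. So the Ore localization of $\cH/J$ exists and has the stated basis.

Lemmas \ref{lem:add} and \ref{lem:exact} show that $I\subseteq J$. It remains to see that $J$ maps to zero in $\iH$. Work modulo $I$. Splitting off the factors of the filtration in Lemma~\ref{lem:exact} one at a time gives $[K\oplus N]=[\K_{\rho(K)}\oplus N]$ for all exact $K$ and all $N$. Lemma~\ref{lem:roof} then gives, for some $\beta$,
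\[
[M\oplus\K_\beta]=[G]=[H(M)\oplus\K_{\rho(M)}\oplus\K_\beta].
\]
The first formula in \eqref{eq:K} also holds modulo $I$, by Lemma~\ref{lem:exact} and because all middle terms have the class $[N\oplus\K_\alpha]$. Hence $[M]-[H(M)\oplus\K_{\rho(M)}]$ is annihilated on the right by the invertible element $[\K_\beta]$.
\end{proof}

\subsection{A multiplication formula}

\begin{proposition}\label{prop:mult}
For $\Bbbk Q$-modules $X$ and $Y$ we have, in $\iH$,
\[
[X]*[Y]=\sqq^{-\langle X,Y\rangle}\sum_{f\in\Hom_Q(X,Y^\tau)}\ \Av_{\eta\in\Ext_Q^1(\ker f,\,Y/f(X))}\big[L_\eta\oplus\K_{\dimv(X/\ker f)}\big].
\]
\end{proposition}

\begin{proof}
In an extension $0\to Y\to L\to X\to0$ of $\La$-modules, $\ve$ kills $Y$ and has image in $Y$. So it amounts to a homomorphism $f:X\to Y^\tau$, which may be chosen arbitrarily. Thus $\Ext^1(X,Y)=\Ext_Q^1(X,Y)\times\Hom_Q(X,Y^\tau)$, while $\Hom(X,Y)=\Hom_Q(X,Y)$.

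If $L$ corresponds to $(\xi,f)$, then $Z(L)$ is the preimage of $\ker f$ and $\ve L=f(X)$. Hence $\rho(L)=\dimv(X/\ker f)$ and $H(L)=L_\eta$, where $\eta$ is the image of $\xi$ under
\[
\Ext^1_Q(X,Y)\longrightarrow\Ext^1_Q(\ker f,\,Y/f(X)).
\]
This map is onto, as $\Bbbk Q$ is hereditary. Now use \eqref{eq:Hall} and Theorem~\ref{thm:basis}.
\end{proof}

Define linear operators $D_j$ on $\tH(Q)$ by
\[
D_j(u_X)=\sqq^{-\langle X-\alpha_j,\alpha_j\rangle}\sum_{0\ne f\in\Hom_Q(X,S_j)}u_{\ker f}.
\]
The second identity below is a special case of Green's formula \cite{Gr95}; we include its short proof.

\begin{lemma}\label{lem:simple}
For $x\in\tH(Q)$ and $i,j\in\I$,
\begin{align}
\iota(x)*[S_i]&=\iota(xu_i)+\sqq^{-\delta_{i,\tau i}}\,\iota(D_{\tau i}x)*[\K_{\tau i}],\label{eq:simple}\\
D_j(xu_i)&=\sqq^{-c_{ij}}D_j(x)u_i+\delta_{ij}(q-1)x.\label{eq:Leibniz}
\end{align}
\end{lemma}

\begin{proof}
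Let $x=u_X$, and take $Y=S_i$ in Proposition~\ref{prop:mult}. The map $f=0$ contributes $\iota(u_Xu_i)$. A nonzero $f:X\to S_{\tau i}$, with kernel $X'$, contributes
\[
\sqq^{-\langle X,\alpha_i\rangle}[X'\oplus\K_{\tau i}]
=\sqq^{-\langle\alpha_{\tau i},\alpha_i\rangle-\langle X',\alpha_{\tau i}\rangle}[X']*[\K_{\tau i}],
\]
by \eqref{eq:K}. This proves \eqref{eq:simple}.

By \eqref{eq:RH},
\[
D_j(u_Xu_i)=\sqq^{-\langle X,\alpha_i\rangle-\langle X+\alpha_i-\alpha_j,\alpha_j\rangle}\Av_{\xi\in\Ext^1_Q(X,S_i)}\ \sum_{0\ne g:L_\xi\to S_j}u_{\ker g}.
\]
A map $g$ which vanishes on the submodule $S_i$ is a nonzero map $f:X\to S_j$. Then $\ker g$ is the middle term of the image of $\xi$ under the surjection $\Ext^1_Q(X,S_i)\to\Ext_Q^1(\ker f,S_i)$. So the average of $u_{\ker g}$ is $\sqq^{\langle X-\alpha_j,\alpha_i\rangle}u_{\ker f}u_i$, and these maps contribute $\sqq^{-c_{ij}}D_j(u_X)u_i$ in total.

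A map $g$ which does not vanish on $S_i$ exists only when $j=i$ and $\xi=0$. There are then $(q-1)|\Hom_Q(X,S_i)|$ such maps, each with kernel isomorphic to $X$. They contribute $\sqq^{-2\langle X,\alpha_i\rangle}(q-1)q^{\langle X,\alpha_i\rangle}u_X=(q-1)u_X$.
\end{proof}

\section{Quantum symmetric pairs and a recursion}\label{sec:iQG}

In this section we characterize $\tUi$ by a recursion. The coefficient field $\bL$ is either $\Q(v)$, or $\Q(\sqq)$ with $v=\sqq$; the subscript $|v=\sqq$ in Theorem~\ref{thm:A} refers to the second choice. Put $\kappa=(v-v^{-1})^{-1}$.

\subsection{Quantum groups}\label{subsec:QG}
Let $\ff$ be the free $\bL$-algebra on $\theta_i$ $(i\in\I)$, graded by $|\theta_i|=\alpha_i$. Let $\cR$ be the ideal generated by the Serre elements
\[
p_{ij}=\sum_{s=0}^{1-c_{ij}}(-1)^s\begin{bmatrix}1-c_{ij}\\ s\end{bmatrix}_v\theta_i^s\theta_j\theta_i^{1-c_{ij}-s}\qquad(i\ne j).
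\]
Fix a set $\cJ$ of words in the $\theta_i$ whose images form a basis of $\ff/\cR$.

We use Lusztig's coassociative map $r:\ff\to\ff\otimes\ff$ \cite[\S1.2]{Lu93}, with $v$ replaced by $v^{-1}$. Writing $r(y)=\sum y_1\otimes y_2$ with homogeneous factors, it is given by $r(1)=1\otimes1$ and
\begin{equation}\label{eq:r}
r(y\theta_i)=\sum y_1\otimes y_2\theta_i+\sum v^{-(\alpha_i,|y_2|)}y_1\theta_i\otimes y_2 .
\end{equation}
Let $\partial_jy\otimes\theta_j$ and $\theta_j\otimes\partial'_jy$ be the components of $r(y)$ whose second, respectively first, factor has weight $\alpha_j$. Then $\partial_j1=\partial_j'1=0$ and
\begin{equation}\label{eq:partial}
\partial_j(y\theta_i)=v^{-c_{ij}}\partial_j(y)\theta_i+\delta_{ij}y,\qquad
\partial'_j(y\theta_i)=\partial'_j(y)\theta_i+\delta_{ij}v^{-(\alpha_j,|y|)}y .
\end{equation}

The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$. Its relations are $p_{ij}(E)=p_{ij}(F)=0$ and
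\begin{gather*}
E_iF_j-F_jE_i=\delta_{ij}\kappa(K_i-K_i'),\qquad K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,\\
K'_iE_j=v^{-c_{ij}}E_jK'_i,\qquad K'_iF_j=v^{c_{ij}}F_jK'_i .
\end{gather*}
Setting $K_i'=K_i^{-1}$ gives the quantum group $\U$. For nonzero elements $s_i$ of an extension field $\bL'$ of $\bL$, there is a homomorphism
\begin{equation}\label{eq:scale}
\tU\to\U\otimes\bL',\qquad E_i\mapsto s_iE_i,\quad F_i\mapsto F_i,\quad K_i\mapsto s_iK_i,\quad K_i'\mapsto s_iK_i^{-1}.
\end{equation}

We quote three classical facts. References for the first two are \cite[Lemma 4.10 and Theorem 4.21]{Ja96}, whose proofs do not depend on finite type; for (Q1) see also \cite[Appendix]{AS00}.
\begin{enumerate}
\item[(Q1)] The Serre elements are primitive: $r(p_{ij})=p_{ij}\otimes1+1\otimes p_{ij}$.
\item[(Q2)] Multiplication gives $\U\cong\U^+\otimes\U^0\otimes\U^-$. Here $\U^\pm\cong\ff/\cR$ are generated by the $E_i$ and by the $F_i$, and $\U^0$ is the Laurent polynomial algebra in the $K_i$.
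\item[(Q3)] (Ringel, Green \cite{Ri90b,Gr95}; see \cite[Theorem 3.16]{Sc12}.) For $v=\sqq$, the homomorphism $\ff\to\tH(Q)$, $\theta_i\mapsto u_i$, has kernel $\cR$. It is onto if $Q$ is Dynkin.
\end{enumerate}
Taking the $s_i$ in \eqref{eq:scale} to be indeterminates shows that (Q2) also holds for $\tU$, with $\tU^0$ the Laurent polynomial algebra in the $K_i$ and $K_i'$.

The \emph{universal $\imath$quantum group} $\tUi\subset\tU$ is generated by
\[
B_i=F_i+E_{\tau i}K_i',\qquad \tk_i^{\pm1}=(K_iK'_{\tau i})^{\pm1}\qquad(i\in\I).
\]
For $\vs_i=\vs_{\tau i}\in\bL^\times$, the \emph{$\imath$quantum group} $\Ui\subset\U$ is generated by $B_i=F_i+\vs_iE_{\tau i}K_i^{-1}$ for $i\in\I$, and $k_j^{\pm1}=(K_jK_{\tau j}^{-1})^{\pm1}$ for $j\notin\I_\tau$.

\subsection{The recursion}
Let $A$ be an $\bL$-algebra containing elements $b_i$ and commuting invertible elements $h_i$ such that
\begin{equation}\label{eq:hb}
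h_lb_i=v^{c_{\tau l,i}-c_{li}}b_ih_l\qquad(i,l\in\I).
\end{equation}
Define a linear map $W=W_A:\ff\to A$ by induction on the length of words:
\begin{equation}\label{eq:rec}
W(1)=1,\qquad W(y\theta_i)=W(y)b_i+\kappa\,W(\partial_{\tau i}y)h_{\tau i}.
\end{equation}
Let $\cU$ be the universal such algebra in which all $W(p_{ij})$ vanish. For $\mu=\sum m_i\alpha_i\in\Z\I$ put $h^\mu=\prod h_i^{m_i}$.

\begin{lemma}\label{lem:recog}
The elements $W(w)h^\mu$, for $w\in\cJ$ and $\mu\in\Z\I$, span $\cU$. Consequently, suppose that all $W_A(p_{ij})$ vanish and that the $W_A(w)h^\mu$ are linearly independent in $A$. Then the natural homomorphism $\cU\to A$ is injective, and these elements form a basis of its image.
\end{lemma}

\begin{proof}
Let $\cU_n$ be the span of the products $b_{i_1}\cdots b_{i_m}h^\mu$ with $m\le n$. By \eqref{eq:hb} this is an algebra filtration. If $y\in\ff$ has degree $n$, then $W(y)\equiv y(b)$ modulo $\cU_{n-1}$, by \eqref{eq:rec}. Hence $p_{ij}(b)$ has filtration degree less than the degree of $p_{ij}$, and so $y(b)\in\cU_{n-1}$ for every $y\in\cR$ of degree $n$. Therefore $\cU_n/\cU_{n-1}$ is spanned by the $W(w)h^\mu$ with $w\in\cJ$ of length $n$.
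\end{proof}

\subsection{The solution in $\tUi$}
The elements $b_i=B_i$ and $h_i=\tk_i$ of $\tUi$ satisfy \eqref{eq:hb}. Put $e_i=E_{\tau i}K_i'$. Let $e,F:\ff\to\tU$ be the algebra homomorphisms with $\theta_i\mapsto e_i$ and $\theta_i\mapsto F_i$. Define a linear map $\zeta:\ff\to\tU^0$ by
\[
\zeta(1)=1,\qquad \zeta(y\theta_i)=\kappa\,\zeta(\partial_{\tau i}y)K_i'K'_{\tau i}.
\]
By induction, for homogeneous $y$ the element $\zeta(y)$ is a scalar multiple of $K'_{|y|}$, the monomial in the $K_i'$ with exponent $|y|$. It vanishes unless $|y|=\mu+\tau\mu$ for some $\mu\in\N\I$. In particular
\begin{equation}\label{eq:zetae}
\zeta(y)e_i=v^{-(\alpha_i,|y|)}e_i\zeta(y).
\end{equation}

\begin{proposition}\label{prop:closed}
Write $(r\otimes1)r(y)=\sum y_1\otimes y_2\otimes y_3$. In $\tUi$ we have
\begin{equation}\label{eq:closed}
W(y)=\sum e(y_1)\,\zeta(y_2)\,F(y_3).
\end{equation}
\end{proposition}

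\begin{proof}
Put $j=\tau i$. Induction on the length of $y$, using \eqref{eq:partial}, gives the familiar formula
\[
F(y)E_j=E_jF(y)+\kappa K_j'F(\partial_j'y)-\kappa F(\partial_jy)K_j .
\]
Multiplying on the right by $K_i'$, we obtain for homogeneous $y$
\[
F(y)e_i=v^{-(\alpha_i,|y|)}e_iF(y)+\kappa v^{-(\alpha_i,|y|-\alpha_j)}K_i'K_j'F(\partial'_jy)-\kappa F(\partial_jy)\tk_j .
\]
Let $W'(y)$ be the right side of \eqref{eq:closed}. By this formula and \eqref{eq:zetae},
\begin{align*}
W'(y)B_i={}&\sum e(y_1)\zeta(y_2)F(y_3\theta_i)
+\sum v^{-(\alpha_i,|y_2|+|y_3|)}e(y_1\theta_i)\zeta(y_2)F(y_3)\\
&+\kappa\sum v^{-(\alpha_i,|y_3|-\alpha_j)}e(y_1)\zeta(y_2)K_i'K_j'F(\partial_j'y_3)
-\kappa\sum e(y_1)\zeta(y_2)F(\partial_jy_3)\tk_j .
\end{align*}
Coassociativity gives $(1\otimes\partial_j')r=(\partial_j\otimes1)r$ and $(1\otimes\partial_j)r=r\partial_j$. By the first of these identities and the definition of $\zeta$, the third term equals $\sum v^{-(\alpha_i,|y_3|)}e(y_1)\zeta(y_2\theta_i)F(y_3)$. So the first three terms add up to $W'(y\theta_i)$, by \eqref{eq:r}. By the second identity, the last term is $-\kappa W'(\partial_jy)\tk_j$. Thus $W'$ satisfies \eqref{eq:rec}.
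\end{proof}

Let $\mathfrak a$ be the ideal of $\bL[h_i^{\pm1}\mid i\in\I]$ generated by $h_i-\vs_i$ for $\tau i=i$, and $h_ih_{\tau i}-\vs_i^2$ for $\tau i\ne i$. These generators are central in $\cU$ by \eqref{eq:hb}, so $\cU\mathfrak a$ is a two-sided ideal.

\begin{theorem}\label{thm:Ui}
The assignment $b_i\mapsto B_i$, $h_i\mapsto\tk_i$ defines an isomorphism $\cU\cong\tUi$. It induces an isomorphism $\cU/\cU\mathfrak a\cong\Ui$ with $b_i\mapsto B_i$ and $h_j\mapsto\vs_jk_j$ for $j\notin\I_\tau$.
\end{theorem}

\begin{proof}
By (Q1) and \eqref{eq:closed}, $W(p_{ij})=e(p_{ij})+\zeta(p_{ij})+F(p_{ij})$. The last term is zero. So is the first: since $c_{l,\tau m}=c_{m,\tau l}$, moving the factors $K'$ to the right produces the same scalar in every monomial, and leaves $p_{\tau i,\tau j}(E)=0$.

The middle term vanishes unless $(1-c_{ij})\alpha_i+\alpha_j$ has the form $\mu+\tau\mu$. As $\alpha_j$ has coefficient $1$, this forces $j=\tau i$ and $c_{ij}=0$. In that case $p_{ij}=\theta_j\theta_i-\theta_i\theta_j$, and $\zeta$ takes the value $\kappa K_i'K_j'$ on both words. Hence $W(p_{ij})=0$ in all cases.

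For a word $w$, formula \eqref{eq:closed} shows that $W(w)-F(w)$ lies in the sum of the spaces $\U^+\tU^0F(w')$ with $w'$ shorter than $w$. By (Q2) the elements $W(w)h^\mu$, $w\in\cJ$, are therefore linearly independent. Lemma~\ref{lem:recog} gives $\cU\cong\tUi$.

Now take $s_i=s_{\tau i}=\sqrt{\vs_i}$ in \eqref{eq:scale}. This map sends $B_i$ to $B_i$ and $\tk_i$ to $\vs_iK_iK_{\tau i}^{-1}$, so it induces a surjection $\cU/\cU\mathfrak a\to\Ui$. The source is spanned by the $W(w)h^\mu$ with $w\in\cJ$ and $\mu$ supported on $\I\setminus\I_\tau$. Their images are linearly independent, by the same leading-term argument in $\U$.
\end{proof}

\begin{remark}
The relations of $\cU$ can be expanded if desired. From \eqref{eq:rec},
\begin{align*}
W(\theta_i\theta_j)&=b_ib_j+\kappa\delta_{i,\tau j}h_i,\\
W(\theta_i\theta_j\theta_l)&=b_ib_jb_l+\kappa\big(\delta_{i,\tau j}h_ib_l+\delta_{j,\tau l}b_ih_j+\delta_{i,\tau l}v^{-c_{ij}}b_jh_i\big).
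\end{align*}
For Dynkin $Q$, the relation $W(p_{ij})=0$ therefore reads $b_{\tau i}b_i-b_ib_{\tau i}=\kappa(h_i-h_{\tau i})$ if $j=\tau i$. It reads $p_{ij}(b)=vh_ib_j$ if $\tau i=i$ and $c_{ij}=-1$, and $p_{ij}(b)=0$ otherwise. This recovers the presentation in \cite[Proposition 6.4]{LW22}. In particular, specializing that presentation at $v=\sqq$ gives the algebra $\tUi_{|v=\sqq}$ used here.
\end{remark}

\section{$\imath$Quantum groups via $\imath$Hall algebras}\label{sec:proof}

In this section we solve the recursion in $\iH$ and deduce the two theorems.

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:A}
Take $v=\sqq$, so that $\kappa=\sqq/(q-1)$. By \eqref{eq:torus}, the elements $b_i=a_i[S_i]$ and $h_i=t_i[\K_i]$ of $\iH$ satisfy \eqref{eq:hb}. Let $u:\ff\to\tH(Q)$ be the homomorphism $\theta_i\mapsto a_iu_i$. Since $\cR$ is homogeneous, (Q3) holds for $u$.

Comparing \eqref{eq:Leibniz} with \eqref{eq:partial} gives $D_ju(y)=(q-1)a_ju(\partial_jy)$. The constants \eqref{eq:const} satisfy $\sqq^{-\delta_{i,\tau i}}(q-1)a_ia_{\tau i}=-\kappa t_{\tau i}$. Hence \eqref{eq:simple} becomes
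\begin{equation}\label{eq:Hallrec}
\iota u(y)*b_i=\iota u(y\theta_i)-\kappa\,\iota u(\partial_{\tau i}y)*h_{\tau i}.
\end{equation}
This is the recursion \eqref{eq:rec}, so $W=\iota\circ u$.

By (Q3), $W(p_{ij})=0$. By (Q3) and Theorem~\ref{thm:basis}, the elements $W(w)*h^\mu$, $w\in\cJ$, are linearly independent, and they form a basis of $\iH$ if $Q$ is Dynkin. Lemma~\ref{lem:recog} and Theorem~\ref{thm:Ui} now give the injection $\widetilde\psi:\tUi_{|v=\sqq}\cong\cU\to\iH$, which is bijective in the Dynkin case.

Finally, the generators of $\mathfrak a$ are central in $\iH$ by \eqref{eq:torus}, and up to scalars they are the relations defining $\rH$. So $\rH$ and $\Ui_{|v=\sqq}\cong\cU/\cU\mathfrak a$ are obtained by reducing the right $\bL[h_i^{\pm1}]$-modules $\iH$ and $\cU$ modulo $\mathfrak a$. The map $\widetilde\psi$ is a split injection of these modules, because the $u(w)$, $w\in\cJ$, extend to a basis of $\tH(Q)$. Hence the induced map $\psi$ is injective, and it is bijective when $\widetilde\psi$ is. It sends $k_j=\vs_j^{-1}h_j$ to $\vs_j^{-1}[\K_j]$. \qed

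\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:generic}
Let $Q$ be Dynkin. By Gabriel's theorem the isomorphism classes of $\Bbbk Q$-modules have labels independent of $q$. Let $g^L_{X,Y}$ be the number of submodules of $L$ isomorphic to $Y$ with quotient isomorphic to $X$. We use the generic form of Ringel's theorem \cite{Ri90a,Ri90b}; see also \cite{DDPW}.
\begin{enumerate}
\item[(Q4)] The numbers $g^L_{X,Y}$ and $|\Aut X|$ are given by polynomials in $\Z[q]$, the latter monic, and $\dim\Hom_Q(X,Y)$ is independent of $q$. The resulting generic twisted Hall algebra over $\Q(v)$ is isomorphic to $\ff/\cR$, via $\theta_i\mapsto u_i$.
\end{enumerate}

In Proposition~\ref{prop:mult}, the number of maps $f$ with $\ker f\cong X'$, $X/\ker f\cong V$ and $Y/f(X)\cong Y'$ is $g^X_{V,X'}\,|\Aut V|\,g^Y_{Y',V^\tau}$. By Riedtmann's formula, the number of $\eta\in\Ext^1_Q(X',Y')$ with middle term $L$ is
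\[
g^L_{X',Y'}\,|\Hom_Q(X',Y')|\,|\Aut X'|\,|\Aut Y'|\,/\,|\Aut L| .
\]
This is a quotient of an integer polynomial by a monic one, and its value is an integer for every prime power $q$. Division with remainder shows that it lies in $\Z[q]$. All other factors in Proposition~\ref{prop:mult}, \eqref{eq:K} and \eqref{eq:torus} are powers of $\sqq$ with exponents independent of $q$. So the structure constants in the basis $[X]*[\K_\alpha]$ come from $\Z[v,v^{-1}]$.

These Laurent polynomials define the generic $\imath$Hall algebra over $\Q(v)$. Its reduced version is defined as before, with $q=v^2$. Associativity, \eqref{eq:torus}, and \eqref{eq:Hallrec} for a word $y$ are identities between rational functions of $v$ which hold at the infinitely many values $v=\sqrt q$. They therefore hold in the generic algebra. The argument of \S\ref{subsec:A} now applies with $\bL=\Q(v)$ and with (Q4) in place of (Q3). \qed

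\end{document}
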